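\documentclass{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\newcommand\oo[1]{\mathbin{\circ_{#1}}}
\newcommand\lp[1]{\mathbin{{}_{(#1)}}}
\newcommand\op{\mathrm{op}}
\newcommand\Zset{\mathbb Z}
\newcommand\Lie{\mathfrak L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Universally defined representations of $W_n$]
{Universally defined representations of $W_n$ without Gr\"obner--Shirshov bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Kolesnikov's theorem that the Lie conformal
superalgebra $W_n$, $n>0$, has exactly two universally defined representations
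with respect to its standard generators. One universal envelope is computed
from an action of a Clifford algebra, and the other is its opposite algebra.
All remaining locality functions are handled at once by inner derivations and
a rank estimate. The proof uses neither Gr\"obner--Shirshov bases nor the
conformal Burnside theorem, and works over any field of characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Lie conformal superalgebras \cite{K} axiomatize the commutators of local
fields. The finite simple ones were classified in \cite{FK}. The list includes
the series $W_n$, $n\ge 0$, which starts with the Virasoro conformal algebra
and comes from vector fields on the $(1|n)$-dimensional superline. The finite
irreducible modules over this series were described in \cite{CK,BKLR}.

A Lie conformal superalgebra has, in general, no universal associative
envelope. Roitman \cite{Ro} showed that one does exist once a bound $N$ is
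imposed on the locality of the generators. Kolesnikov \cite{Ko} called a finite
irreducible representation \emph{universally defined} if the associative
conformal algebra it generates is such a universal envelope. His main theorem
says that $W_n$, $n>0$, has exactly two such representations with respect to
its standard generators. They correspond to two explicit locality functions
$N_1$ and $N_2$.

The proof in \cite{Ko}, which is the only one we know of, has four
ingredients. The envelope for $N_1$ is read off from a Gr\"obner--Shirshov
basis computed in the separate paper \cite{Ko04}. The envelope for $N_2$
requires a second such computation. Locality functions that dominate neither
$N_1$ nor $N_2$ are excluded case by case, with representative cases written
out. Larger functions are excluded by the conformal Burnside theorem
\cite{Ko06}.

In this paper we keep the two representations of \cite{Ko} and the plan of
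comparing $N$ with $N_1$ and $N_2$, but replace all four ingredients. For
$N_2$, the right multiplications by the generators yield an action of a
Clifford algebra, from which a basis of the envelope is immediate
(Lemma~\ref{lem-upper}). Passing to the opposite algebra settles $N_1$. Inner
derivations do not increase locality, and this removes the case analysis
(Lemma~\ref{lem-lower}). An elementary rank estimate takes the place of the
Burnside theorem (Lemma~\ref{lem-rank}). Beyond the basic formalism of
conformal algebras, we assume only the existence of universal envelopes, which
is needed to state the theorem. The results of \cite{Ko} on $K_n$ are not
considered here.

Several of the tools have precedents. Conformal algebras are treated as modules
over ordinary algebras of multiplication operators in \cite{Ko18,Ko19}, as a
way to compute Gr\"obner--Shirshov bases. Retakh \cite{Re} recovers an ordinary
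differential algebra from a unital conformal algebra. Our map $\tau$ is a super
version of the transposition in \cite{BKL}. Lemma~\ref{lem-rank} adapts two
classical arguments: the proof of the Jacobson density theorem by complete
reducibility, and the proof that factoring out a regular element lowers the
Gelfand--Kirillov dimension \cite{KL}.

\section{Main definitions}

The ground field $\Bbbk$ has characteristic zero, and $p(a)$ is the parity of a
homogeneous element $a$.

\begin{defn}[\cite{K}]
A \emph{conformal algebra} is a $\Bbbk[D]$-module $C$ with a $\Bbbk$-bilinear
product $a\lp\lambda b=\sum_{m\ge0}\frac{\lambda^m}{m!}\,a\oo m b\in C[\lambda]$
such that
\[
 Da\lp\lambda b=-\lambda\,(a\lp\lambda b),\qquad
 a\lp\lambda Db=(D+\lambda)(a\lp\lambda b).
\]
It is \emph{associative} if
\begin{equation}\label{assoc}
 a\lp\lambda(b\lp\mu c)=(a\lp\lambda b)\lp{\lambda+\mu}c .
\end{equation}
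The \emph{locality} $N_C(a,b)$ is $1+\deg_\lambda(a\lp\lambda b)$, or $0$ if
$a\lp\lambda b=0$.
\end{defn}

A $\Zset_2$-graded associative conformal algebra $C$ is a Lie conformal
superalgebra under
\begin{equation}\label{comm}
 [a\lp\lambda b]=a\lp\lambda b-(-1)^{p(a)p(b)}\,b\lp{-D-\lambda}a .
\end{equation}
The product $-(-1)^{p(a)p(b)}\,b\lp{-D-\lambda}a$ of $a$ and $b$ is also
associative, and defines the \emph{opposite algebra} $C^{\op}$. With this
choice of sign, $C^{\op}$ has the same bracket \eqref{comm} as $C$, and
$N_{C^{\op}}(a,b)=N_C(b,a)$.

Put $(\ad a)b=[a\lp\lambda b]|_{\lambda=0}$, and define
$L_a(\lambda)\in(\End_\Bbbk C)[[\lambda]]$ by $L_a(\lambda)c=a\lp\lambda c$.
By \eqref{assoc} we have
$(b\lp{-D}a)\lp\lambda c=b\lp\lambda(a\oo0c)$ and
$(b\lp\lambda c)\lp{-D}a=b\lp\lambda(c\lp{-D}a)$. This gives the familiar rules
\begin{gather}
 (\ad a)(b\lp\lambda c)=\bigl((\ad a)b\bigr)\lp\lambda c
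   +(-1)^{p(a)p(b)}\,b\lp\lambda\bigl((\ad a)c\bigr),   \label{leibniz}\\
 [L_a(0),L_b(\lambda)]=L_{(\ad a)b}(\lambda),            \label{left}
\end{gather}
where the bracket of operators is the supercommutator.

For a finitely generated $\Bbbk[D]$-module $V$, let $\Cend V$ be the space of
linear maps $a\colon V\to V[\lambda]$, $u\mapsto a\lp\lambda u$, with
$a\lp\lambda Du=(D+\lambda)(a\lp\lambda u)$. It is an associative conformal
algebra, with operations determined by
$Da\lp\lambda u=-\lambda(a\lp\lambda u)$ and by \eqref{assoc} for $c\in V$.

\begin{exmp}[cf.\ \cite{BKL}]\label{ex-cend}
Let $V=\Bbbk[x]^r$, with $D$ acting as $x$. Then $\Cend V$ is the space
$M_r(\Bbbk)[x,y]$, on which $D$ acts as $x-y$, and
\[
 a\lp\lambda b=a(x,x+\lambda)\,b(x+\lambda,y),\qquad
 a\lp\lambda u=a(x,x+\lambda)\,u(x+\lambda).
\]
In particular, $b\lp{-D-\lambda}a=b(x,y-\lambda)\,a(y-\lambda,y)$.
Our $x$ and $y$ are written $v$ and $v-D$ in \cite{Ko}.
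\end{exmp}

\section{Associative envelopes and irreducible representations}

Let $\Lie$ be a Lie conformal superalgebra generated by a set $B$ of
homogeneous elements. A \emph{homomorphism} from $\Lie$ to an associative
conformal algebra $A$ is a $\Bbbk[D]$-linear map $\varphi$ taking the bracket
of $\Lie$ to \eqref{comm}, with parities taken in $\Lie$. If $\varphi(\Lie)$
generates $A$, then $(A,\varphi)$ is an \emph{envelope} of $\Lie$. Its
\emph{locality function} is $(a,b)\mapsto N_A(\varphi(a),\varphi(b))$,
$a,b\in B$. The envelope is \emph{graded} if $A$ is $\Zset_2$-graded and
$\varphi$ preserves parity. In that case $(A^{\op},\varphi)$ is a graded
envelope with the transposed locality function. A \emph{morphism} of envelopes
is an algebra homomorphism commuting with the maps from $\Lie$; it is
automatically surjective.

For each $N\colon B\times B\to\Zset_+$ there is an envelope $U_N$ with locality
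function at most $N$ which has a morphism to every envelope with locality
function at most $N$ \cite{Ro,Ko}. It is graded, because the parity
automorphism of $\Lie$ extends to it by the universal property.

A \emph{finite representation} is a homomorphism $\rho\colon\Lie\to\Cend V$
with $V$ finitely generated. Its envelope is the subalgebra generated by
$\rho(\Lie)$, and has the same submodules in $V$ as $\Lie$. We call $\rho$
\emph{irreducible} if $\rho\ne0$ and the only submodules are $0$ and $V$. Then
$V$ is free over $\Bbbk[D]$. Indeed, $f(D)u=0$ with $f\neq0$ implies
$f(D+\lambda)(a\lp\lambda u)=0$, so that $a\lp\lambda u=0$. Hence the torsion
of $V$ is a proper submodule.

\begin{defn}[\cite{Ko}]
A finite irreducible representation is \emph{universally defined} with respect
to $B$ if its envelope is isomorphic to $U_N$, where $N$ is the locality
function of that envelope.
\end{defn}

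As in \cite{Ko}, representations are counted up to isomorphism of their
envelopes. The next lemma is all we need to know about irreducible algebras.

\begin{lem}\label{lem-rank}
Let a conformal subalgebra $A\subseteq M_r(\Bbbk)[x,y]$ act irreducibly on
$V=\Bbbk[x]^r$, and let $I\ne0$ be an ideal of $A$. Then $A/I$ has finite rank
over $\Bbbk[D]$.
\end{lem}

\begin{proof}
The vectors killed by $I$ form a proper submodule of $V$, which must be zero.
So no nonzero polynomial column $u$ satisfies $a(x,y)u(y)=0$ for all $a\in I$.
Writing each $a\in I$ as $\sum_k x^ka_k(y)$, we see that the rows of all the
$a_k(y)$ span $\Bbbk(y)^r$. Choose $r$ independent rows, and $\beta\in\Bbbk$ at
which their determinant does not vanish. Then
\begin{equation}\label{beta}
 w\in\Bbbk^r,\quad a(x,\beta)w=0\ \text{ for all }a\in I
 \quad\Longrightarrow\quad w=0 .
\end{equation}

The $A$-module $M_r(\Bbbk)[x]\simeq V^r$ is completely reducible. Hence its
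submodule $S=\{a(x,\beta)\mid a\in I\}$ has a complement $S'$. Write the
identity matrix as $s+s'$ with $s\in S$, $s'\in S'$. A submodule containing a
matrix $z(x)$ also contains
$(a\lp\lambda z)|_{\lambda=\beta-x}=a(x,\beta)z(\beta)$. So for $a\in I$,
\[
 a(x,\beta)s'(\beta)=a(x,\beta)-a(x,\beta)s(\beta)\in S'\cap S=0 .
\]
By \eqref{beta}, $s'(\beta)=0$. Thus some $c\in I$ has $c(\beta,\beta)=1$, and
so $\det c(x,x)\ne0$.

Therefore $a\mapsto c\oo0a=c(x,x)a$ is an injective $\Bbbk[D]$-linear map
$A\to I$. Regard elements of $A$ as polynomials in $D$ and $x$, let $A_m$
consist of those of degree at most $m$ in $x$, and put $d=\deg c(x,x)$. Our map
embeds $A_m$ in $I\cap A_{m+d}$. Hence the image of $A_{m+d}$ in $A/I$ has rank
at most $\rank A_{m+d}-\rank A_m\le dr^2$, for every $m$.
\end{proof}

One may also take $V$ graded and understand irreducibility in the graded sense.
The same proof then applies to graded ideals, and no others are needed below.

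\section{Universally defined representations of $W_n$}

Let $\Lambda$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$, and let
$W(n)=\bigoplus_i\Lambda\partial_i$ be the Lie superalgebra of its derivations.
Then $W_n=\Bbbk[D]\otimes(W(n)\oplus\Lambda)$, with
\begin{equation}\label{Wn}
\begin{gathered}
{}[a\lp\lambda b]=[a,b],\qquad [f\lp\lambda g]=(D+2\lambda)fg,\\
 [a\lp\lambda f]=a(f)+(-1)^{p(a)p(f)}\lambda\,fa
\end{gathered}
\end{equation}
for $a,b\in W(n)$ and $f,g\in\Lambda$. This is the definition in
\cite[Section~4.1]{BKLR}, with the summand $\Lambda$ rescaled by $-1$ to agree
with \cite{Ko}. Write $v$ for $1\in\Lambda$. The coefficients of $\lambda$ in
\eqref{Wn} show that $W_n$ is generated by
\[
 B=\{v,\ \xi_i,\ \partial_i\mid i=1,\dots,n\}.
\]

Let $M=\End\Lambda$. Denote by $\theta_i\in M$ the multiplication by $\xi_i$,
and by $\eta_i\in M$ the derivation $\partial_i$. Then $M$ is the Clifford
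algebra with defining relations
\begin{equation}\label{cliff}
 \theta_i\theta_j+\theta_j\theta_i=0,\qquad
 \eta_i\eta_j+\eta_j\eta_i=0,\qquad
 \eta_i\theta_j+\theta_j\eta_i=\delta_{ij}.
\end{equation}
The ordered monomials $\eta_I\theta_J$, $I,J\subseteq\{1,\dots,n\}$, form a
basis of $M$. By Example~\ref{ex-cend}, $M[x,y]=\Cend\Lambda[x]$. The following
two envelopes are those of \cite{Ko}.

\begin{prop}\label{prop-models}
There are homomorphisms $\varphi_1,\varphi_2\colon W_n\to M[x,y]$ with
\begin{align*}
 \varphi_1&\colon\ v\mapsto y,\quad \xi_i\mapsto y\theta_i,\quad
   \partial_i\mapsto\eta_i,\\
 \varphi_2&\colon\ v\mapsto x,\quad \xi_i\mapsto x\theta_i,\quad
   \partial_i\mapsto\eta_i .
\end{align*}
Let $C_k$ be the subalgebra generated by $\varphi_k(W_n)$. Then
$(C_1^{\op},\varphi_1)\simeq(C_2,\varphi_2)$. Each $(C_k,\varphi_k)$ has
infinite rank over $\Bbbk[D]$ and is the envelope of a finite irreducible
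representation.
\end{prop}

\begin{proof}
Regard $a\in W(n)$ and $f\in\Lambda$ as operators on $\Lambda$, and put
$\varphi_1(a)=a$, $\varphi_1(f)=yf$. The first relation of \eqref{Wn} is
clearly preserved. With $\epsilon=(-1)^{p(a)p(f)}$, the other two follow from
\begin{align*}
 [yf\lp\lambda yg]&=(x+\lambda)y\,fg-(y-\lambda)y\,fg=(D+2\lambda)\,yfg,\\
 [a\lp\lambda yf]&=y\,af-\epsilon(y-\lambda)fa=y\,a(f)+\epsilon\lambda\,fa .
\end{align*}
By \eqref{cliff}, $M$ has a linear involution $*$ with $\theta_i^*=\theta_i$,
$\eta_i^*=-\eta_i$ and $(ab)^*=(-1)^{p(a)p(b)}b^*a^*$. By the formulas of
Example~\ref{ex-cend},
\[
 \tau\colon a(x,y)\mapsto-a(-y,-x)^*
\]
is an isomorphism $M[x,y]^{\op}\to M[x,y]$. So $\varphi_2=\tau\varphi_1$ is a
homomorphism with the stated values, and $\tau$ maps $C_1^{\op}$ onto $C_2$.

For $a,b\in M[x]$ we have $a\lp\lambda b=a(x)b(x+\lambda)$. In particular,
\begin{equation}\label{model}
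 a\oo0x=ax,\qquad a\oo1x\theta_i=a\theta_i,\qquad a\oo0\eta_i=a\eta_i .
\end{equation}
Hence $C_2=\Bbbk[D]H$, where $H$ is the right ideal of $M[x]$ generated by
$x,\eta_1,\dots,\eta_n$. Thus $C_2\supseteq xM[x]$ and $C_1\supseteq yM[y]$, so
both ranks are infinite.

Let $u\in\Lambda[x]$ have leading coefficient $w\ne0$. For $m\in M$, the top
coefficient in $\lambda$ of $ym\lp\lambda u=(x+\lambda)m\,u(x+\lambda)$ is
$mw$. As $Mw=\Lambda$, the algebra $C_1$ acts irreducibly on $\Lambda[x]$.
For $a\in H$, the top coefficient of $a\lp\lambda u$ is $aw$, and
$Hw=HMw=H\Lambda$. So $C_2$ acts irreducibly on the submodule
$H\Lambda\subseteq\Lambda[x]$. This action is faithful, since
$H\Lambda\supseteq x\Lambda[x]$.
\end{proof}

Multiplying the generators, we find the locality functions of $C_1$ and $C_2$:
\[
 N_1(a,b)=N_2(b,a)=
 \begin{cases}
  0,& a=b\ne v,\\
  1,& a\in\{\partial_1,\dots,\partial_n\},\ b\ne a,\\
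  2,& \text{otherwise}.
 \end{cases}
\]

\begin{thm}[Kolesnikov \cite{Ko}]\label{thm-main}
Let $n>0$. Then $W_n$ has exactly two universally defined representations with
respect to $B$. Their envelopes are $(C_1,\varphi_1)$ and $(C_2,\varphi_2)$.
\end{thm}

The proof rests on two lemmas about graded envelopes. We denote elements of
$W_n$ and their images in an envelope by the same letters. Both lemmas use the
inner derivations $d_i=\ad\partial_i$ and $e_{ij}=\ad(\xi_i\partial_j)$, where
$\xi_i\partial_j\in W(n)$. They satisfy \eqref{leibniz}, they kill $v$, and
\[
 d_i\xi_k=\delta_{ik}v,\qquad d_i\partial_k=0,\qquad
 e_{ij}\xi_k=\delta_{jk}\xi_i,\qquad e_{ij}\partial_k=-\delta_{ik}\partial_j .
\]

\begin{lem}\label{lem-upper}
Let $A$ be a graded envelope of $W_n$ with locality function at most $N_2$.
Then any morphism $\pi\colon A\to C_2$ is an isomorphism.
\end{lem}

\begin{proof}
\emph{Step 1: products of two generators.}
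Applying $d_i$ and $e_{ji}$ to $\xi_i\lp\lambda\xi_i=0$ gives
\begin{equation}\label{rel1}
 v\lp\lambda\xi_i=\xi_i\lp\lambda v,\qquad
 \xi_i\lp\lambda\xi_j+\xi_j\lp\lambda\xi_i=0 .
\end{equation}
Since $N_2\le2$, for $a,b\in B$ and $\epsilon=(-1)^{p(a)p(b)}$ formula
\eqref{comm} reads
\[
 [a\lp\lambda b]=a\oo0b-\epsilon\,b\oo0a+\epsilon D(b\oo1a)
   +\lambda\,(a\oo1b+\epsilon\,b\oo1a).
\]
Also $b\oo1\partial_i=0$ for all $b\in B$. The coefficient of $\lambda$ for
$b=v$, together with \eqref{rel1}, gives
\begin{equation}\label{rel2}
 a\oo1v=a\quad(a\in B),\qquad v\oo1\xi_i=\xi_i .
\end{equation}
The constant term for $a=\partial_i$ gives
\begin{equation}\label{rel3}
\begin{gathered}
 \partial_i\oo0v=v\oo0\partial_i,\qquad
 \partial_i\oo0\partial_j+\partial_j\oo0\partial_i=0,\\
 \partial_i\oo0\xi_j+\xi_j\oo0\partial_i=\delta_{ij}v .
\end{gathered}
\end{equation}
(These relations also occur in the Gr\"obner--Shirshov basis of \cite{Ko}.)

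\emph{Step 2: the Clifford action.}
Let $E$ be the $\Bbbk$-span of the words
$(\dots(b_1\oo{m_1}b_2)\dots)\oo{m_{k-1}}b_k$, where $k\ge1$ and $b_i\in B$.
By \eqref{assoc}, $E$ is closed under all the products $\oo m$, and so
$A=\Bbbk[D]E$. For $b\in E$ define $R_b(\lambda)\in(\End_\Bbbk E)[[\lambda]]$,
acting on the right, by $aR_b(\lambda)=a\lp\lambda b$. With a prime denoting
$d/d\lambda$, \eqref{assoc} yields
\begin{equation}\label{right}
 R_{b\oo0c}=R_bR_c,\qquad R_{b\oo1c}=R_bR_c' .
\end{equation}

The equalities $R_v'=1$, $R_{\partial_i}'=0$, $R_{\xi_i}''=0$ hold on $B$, by
\eqref{rel2} and the locality bound. They then hold on all of $E$, because
\[
 (a\lp\mu c)R_b(\lambda)=a\lp\mu\bigl(cR_b(\lambda-\mu)\bigr),
 \qquad a\in E,\ c\in B .
\]
So $R_v=X+\lambda$, $R_{\partial_i}=P_i$ and $R_{\xi_i}'=T_i$ for some
$X,P_i,T_i\in\End_\Bbbk E$. From $\xi_i=v\oo1\xi_i$ we get
$R_{\xi_i}=(X+\lambda)T_i$.

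Now apply \eqref{right} to the constant terms of \eqref{rel1} and to
\eqref{rel3}. The polynomial $X+\lambda$ is monic, so it can be cancelled in
$(\End_\Bbbk E)[\lambda]$. The first relations of \eqref{rel1} and \eqref{rel3}
show that $X$ commutes with $T_i$ and $P_i$. The remaining ones then become
\[
 T_iT_j+T_jT_i=0,\qquad P_iP_j+P_jP_i=0,\qquad P_iT_j+T_jP_i=\delta_{ij}.
\]
Thus $E$ is a right $M[x]$-module, with
\[
 a\cdot x=a\oo0v,\qquad a\cdot\theta_i=a\oo1\xi_i,\qquad
 a\cdot\eta_i=a\oo0\partial_i .
\]
By \eqref{model}, $\pi\colon E\to M[x]$ is a homomorphism of right
$M[x]$-modules.

\emph{Step 3: a basis.}
The module $E$ is generated by $B$, since the coefficients of $R_b$, $b\in B$,
come from $M[x]$. By \eqref{rel2} and \eqref{rel3},
\[
 \xi_i=v\cdot\theta_i,\qquad \partial_i\cdot x=v\cdot\eta_i,\qquad
 \partial_i\cdot\eta_j=-\partial_j\cdot\eta_i .
\]
Hence $E$ is spanned over $\Bbbk$, and $A$ over $\Bbbk[D]$, by the elements
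\[
 v\cdot x^s\eta_I\theta_J\quad(s\ge0),\qquad
 \partial_{i_1}\cdot\eta_{i_2}\dots\eta_{i_k}\theta_J
 \quad(k\ge1,\ i_1<\dots<i_k).
\]
Their images $x^{s+1}\eta_I\theta_J$ and $\eta_{i_1}\dots\eta_{i_k}\theta_J$
are distinct members of a $\Bbbk[D]$-basis of $M[x,y]$. So $\pi$ is injective.
\end{proof}

\begin{lem}\label{lem-lower}
The locality function $N$ of a nonzero graded envelope $A$ of $W_n$ satisfies
$N\ge N_1$ or $N\ge N_2$.
\end{lem}

\begin{proof}
\emph{Step 1: pairs involving $\xi_i$.}
For $b\in B$, the coefficient of $\lambda$ in $[b\lp\lambda v]$ is $b$ or $2b$.
Since $A\ne0$, it follows that $v\ne0$. By \eqref{comm} it also follows that
\begin{equation}\label{max}
 \max\{N(b,v),N(v,b)\}\ge2\qquad\text{whenever $b\ne0$ in $A$}.
\end{equation}
In particular, $N(v,v)\ge2$. For $b\in B\setminus\{\xi_i\}$ we have
$d_i(\xi_i\lp\lambda b)=v\lp\lambda b$ and
$d_i(b\lp\lambda\xi_i)=\pm\,b\lp\lambda v$. A linear map of $A$ cannot raise
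the degree in $\lambda$, so
\begin{equation}\label{mono}
 N(\xi_i,b)\ge N(v,b),\qquad N(b,\xi_i)\ge N(b,v).
\end{equation}
Thus $N(\xi_i,v)$, $N(v,\xi_i)$ and $N(\xi_i,\xi_j)$, $i\ne j$, are at least
$2$.

\emph{Step 2: nonvanishing.}
Put $Q_j=L_{\partial_j}(0)$. By \eqref{left}, $Q_j$ commutes with
$L_v(\lambda)$, and $[Q_j,L_{\xi_i}(\lambda)]=\delta_{ij}L_v(\lambda)$.
Suppose that $Q_jL_v(\lambda)=0$. Then
\[
 L_v(\lambda)L_v(\mu)L_v(\kappa)
 =L_v(\lambda)\bigl(Q_jL_{\xi_j}(\mu)+L_{\xi_j}(\mu)Q_j\bigr)L_v(\kappa)=0,
\]
so by \eqref{assoc} all products of four copies of $v$ vanish. But $8v$ is the
coefficient of $\lambda\mu\kappa$ in
$[v\lp\lambda[v\lp\mu[v\lp\kappa v]]]$, and hence a $\Bbbk[D]$-combination of
such products. This contradicts $v\ne0$. Therefore
\[
 L_v(\lambda)Q_j=Q_jL_v(\lambda)\ne0 .
\]
For $i\ne j$ we have $[Q_jQ_i,L_{\xi_i}(\lambda)]=Q_jL_v(\lambda)$, so
$Q_jQ_i\ne0$ as well. By \eqref{assoc}, $a\lp\lambda b=0$ would imply
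$L_a(\lambda)L_b(\mu)=0$. Hence $N(v,\partial_j)$, $N(\partial_j,v)$ and
$N(\partial_j,\partial_i)$, $i\ne j$, are at least $1$. In particular,
$\partial_j\ne0$.

\emph{Step 3: the two alternatives.}
The derivation $-e_{ij}$ takes $v\lp\lambda\partial_i$ to
$v\lp\lambda\partial_j$, and $\partial_i\lp\lambda v$ to
$\partial_j\lp\lambda v$. So the numbers $\nu_1=N(v,\partial_j)$ and
$\nu_2=N(\partial_j,v)$ do not depend on $j$. Both are positive, and
\eqref{mono} gives $N(\xi_i,\partial_j)\ge\nu_1$ and
$N(\partial_j,\xi_i)\ge\nu_2$ for all $i,j$. By \eqref{max}, $\nu_k\ge2$ for
some $k\in\{1,2\}$. For this $k$, the inequalities obtained say that
$N\ge N_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Lemma~\ref{lem-upper} to the canonical morphisms $U_{N_2}\to C_2$ and
$U_{N_1}^{\op}\to C_1^{\op}\simeq C_2$. It gives $U_{N_k}\simeq C_k$ for
$k=1,2$. So both representations of Proposition~\ref{prop-models} are
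universally defined. Their envelopes are not isomorphic, since
$N_1(v,\partial_1)\ne N_2(v,\partial_1)$.

Conversely, let $A\simeq U_N$ be the envelope of a universally defined
representation, with locality function $N$. It is nonzero and graded, so
$N\ge N_k$ for some $k$ by Lemma~\ref{lem-lower}. Hence there is a morphism of
$A$ onto $C_k$. Since $C_k$ has infinite rank, the kernel is zero by
Lemma~\ref{lem-rank}.
\end{proof}

For $n=0$ we have $N_1=N_2$, and Lemma~\ref{lem-lower} reduces to
$N(v,v)\ge2$. The same argument then shows that the Virasoro conformal algebra
has exactly one universally defined representation with respect to $\{v\}$, as
stated in \cite{Ko}.

\begin{thebibliography}{99}

\bibitem{BKL}
C.~Boyallian, V.~G.~Kac, J.~I.~Liberati,
On the classification of subalgebras of $\mathrm{Cend}_N$ and $\mathrm{gc}_N$,
J. Algebra 260 (2003), 32--63; arXiv:math-ph/0203022.

\bibitem{BKLR}
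C.~Boyallian, V.~G.~Kac, J.~I.~Liberati, A.~Rudakov,
Representations of simple finite Lie conformal superalgebras of type $W$ and $S$,
J. Math. Phys. 47 (2006), 043513; arXiv:1003.4416.

\bibitem{CK}
S.-J.~Cheng, V.~G.~Kac,
Conformal modules,
Asian J. Math. 1 (1997), 181--193.

\bibitem{FK}
D.~Fattori, V.~G.~Kac,
Classification of finite simple Lie conformal superalgebras,
J. Algebra 258 (2002), 23--59; arXiv:math-ph/0106002.

\bibitem{K}
V.~G.~Kac,
Vertex algebras for beginners, 2nd ed.,
University Lecture Series 10, Amer. Math. Soc., 1998.

\bibitem{Ko04}
P.~S.~Kolesnikov,
Gr\"obner--Shirshov bases for universal enveloping conformal algebras of simple
conformal Lie superalgebras of type $W_N$,
Algebra and Logic 43 (2004), 109--122.

\bibitem{Ko06}
P.~S.~Kolesnikov,
Associative conformal algebras with finite faithful representation,
Adv. Math. 202 (2006), 602--637; arXiv:math/0402330.

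\bibitem{Ko}
P.~S.~Kolesnikov,
Universally defined representations of Lie conformal superalgebras,
arXiv:0706.2718 (2007).

\bibitem{Ko18}
P.~S.~Kolesnikov,
Gr\"obner--Shirshov bases for associative conformal algebras with arbitrary
locality function, arXiv:1807.08428 (2018).

\bibitem{Ko19}
P.~S.~Kolesnikov,
Universal enveloping Poisson conformal algebras,
arXiv:1902.03001 (2019).

\bibitem{KL}
G.~R.~Krause, T.~H.~Lenagan,
Growth of algebras and Gelfand--Kirillov dimension, revised ed.,
Graduate Studies in Mathematics 22, Amer. Math. Soc., 2000.

\bibitem{Re}
A.~Retakh,
Associative conformal algebras of linear growth,
J. Algebra 237 (2001), 769--788; arXiv:math/0005258.

\bibitem{Ro}
M.~Roitman,
Universal enveloping conformal algebras,
Selecta Math. (N.S.) 6 (2000), 319--345.

\end{thebibliography}

\end{document}
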